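\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ad}{ad}
\newcommand{\U}{\mathbb U}
\newcommand{\E}{\mathbb E}
\newcommand{\Y}{\mathcal Y}
\newcommand{\one}{\mathbf 1}

\title[Conjugacy classes and definable amenability]
  {Conjugacy Classes and Definable Amenability of fsg Groups}
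\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a group definable in an arbitrary theory satisfies a definable
form of Reiter's condition if and only if its action by conjugation on
\(G^{00}_M\) does. Consequently, an fsg group is definably amenable whenever
the conjugacy classes inside \(G^{00}\) are NIP, and every definable central
extension of a fim group is definably amenable. By a separate argument, a Baire
dominated group with virtually connected or \(p\)-adic analytic compact quotient
is definably amenable. These are partial answers to a problem of Chernikov,
Gannon and Krupi\'nski, which remains open in general.
\end{abstract}

\maketitle

\section{Introduction}

A definable group \(G\) has \emph{finitely satisfiable generics} (fsg) if all
left translates of some global type \(p\in S_G(\U)\) are finitely satisfiable in
one small model \cite{HPP}. Here \(\U\) is a monster model, and we identify
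\(G\) with \(G(\U)\). Chernikov, Gannon and Krupi\'nski asked whether every fsg
group is definably amenable \cite[Problem~3.31]{CGK}. This is a special case of
Petrykowski's conjecture that a type with bounded orbit yields an invariant
measure \cite[Conjecture~0.1]{Newelski}. The conjecture holds under NIP
\cite{CS}, and was recently refuted in a simple theory by Chernikov
\cite{Chernikov}, building on \cite{CHK}. His group is not fsg, and his paper
ends by restating the problem for fsg groups.

Under NIP the problem was solved by Hrushovski, Peterzil and Pillay
\cite[Proposition~6.2]{HPP}. They assign to a definable set \(X\) the Haar
measure of \(\{gG^{00}:X\in gp\}\subseteq G/G^{00}\), and NIP is what makes this
set measurable. The same recipe works in any theory if \(G/G^{00}\) is amenable
as a discrete group. Fim groups, which carry an invariant generically stable
measure \cite[Definition~3.29]{CGK}, are definably amenable by definition, and
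so are all groups in small theories by \cite[Corollary~4.14]{CHK}. We do not
solve the problem in full. We prove the following two cases, in which no
classification-theoretic assumption is made on the ambient theory.

\begin{theorem}\label{thm:main}
Let \(G\) be a definable fsg group, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item the conjugacy class in \(G\) of every element of \(G^{00}\) is NIP;
\item \(G\) is Baire dominated, and \(G/G^{00}\) is virtually connected or
  \(p\)-adic analytic.
\end{enumerate}
Then \(G\) admits a left-invariant Keisler measure which is finitely satisfiable
in a small model. In particular, \(G\) is definably amenable.
\end{theorem}

A definable set \(X\) is \emph{NIP} if the instances of each formula cut out a
family of subsets of \(X\) of finite VC-dimension. \emph{Baire domination}
(Definition~\ref{def:baire}) is the category version of the compact domination
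of \cite[Section~9]{HPP}.

Case (i) comes from a statement about all definable groups. Reiter's condition
(Definition~\ref{def:reiter}) asks for finitely supported measures which are
almost invariant, uniformly over each definable family. It implies definable
amenability.

\begin{theorem}\label{thm:lifting}
Let \(G\) be a definable group and \(M\) a small model. Then \(G\) satisfies
Reiter's condition if and only if it satisfies Reiter's condition for
conjugation on \(G^{00}_M\).
\end{theorem}

\begin{corollary}\label{cor:central}
Let \(Z\) be a definable central subgroup of a definable group \(G\). If \(G/Z\)
is fim, or is NIP and fsg, then \(G\) is definably amenable.
\end{corollary}

For instance, a definable central extension of a nonabelian free group is
definably amenable provided that the quotient is stably embedded with its pure
group structure. No definable section is required, and the structure on the
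kernel is arbitrary.

The proof of Theorem~\ref{thm:lifting} builds the measure from long random
words, and no set \(\{gG^{00}:X\in gp\}\) has to be measured. Let \(\lambda\) be
almost invariant for conjugation, and let \(u=fx_1\cdots x_n\), where \(f\) has
law \(\lambda\) and the \(x_i\) are independent letters. The letter \(f^{-1}\)
occurs many times, and a positive proportion of its occurrences give a
factorization \(u=fbf^{-1}a\) with \(b\) close to \(G^{00}_M\). For such a
factorization,
\[
 gu=(gfbf^{-1}g^{-1})\,ga \qquad\text{may be exchanged for}\qquad
 (fbf^{-1})\,ga
\]
at a small cost in average. The second word is \(u\) with the letter \(g\)
inserted at a random place, and one insertion hardly changes the law of a long
word. Thus \(gu\) and \(u\) have almost the same law on the given definable
family. The stability of a random word under a random insertion is a familiar
device in zero--one laws. The new point is to move a translation from the front
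of the word into its interior by conjugating a block.

Conjugation also drives case (ii), where left translations alone cannot suffice.
By Dougherty and Foreman \cite{DF} (see also \cite{MU}), the group
\(\mathrm{SO}_3(\mathbb R)\) has a paradoxical decomposition into sets with the
Baire property. Under NIP the passage from category to measure is provided by
Simon's theorem on VC-sets \cite{Simon}. We use instead that products of
boundedly many small conjugacy classes have interior, together with the argument
of Steinhaus' theorem.

Section~\ref{sec:words} proves the statement about random words, for abstract
groups. Section~\ref{sec:lifting} deduces Theorem~\ref{thm:lifting}.
Sections~\ref{sec:nip} and~\ref{sec:baire} treat the two cases of
Theorem~\ref{thm:main}.

\section{Random words and an insertion lemma}\label{sec:words}

A \emph{finite mean} on a set is a finitely supported probability measure on it.
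In this section \(H\) is an abstract group, \(\pi:H\to K\) is a homomorphism to
a compact Hausdorff group, and \(O\) is an open neighborhood of \(1\) in \(K\).
The first lemma is a form of the classical equidistribution of random walks on
compact groups \cite{KI}.

\begin{lemma}\label{lem:density}
Let \(\Sigma\subseteq H\) be finite and nonempty, let \(x_1,x_2,\ldots\) be
independent and uniform in \(\Sigma\), and put \(P_j=\pi(x_1\cdots x_j)\). There
is a continuous \(w:K\to[0,\infty)\), vanishing outside \(O\), such that for all
\(\ell\geq0\) and \(t\in\Sigma^\ell\) the random variables
\[
 D_n^t:=\frac{|\Sigma|^\ell}{n}\sum_{j=0}^{n-1}
   w(P_j)\,\one\bigl[(x_{j+1},\ldots,x_{j+\ell})=t\bigr]
\]
converge to \(1\) in \(L^2\).
\end{lemma}

\begin{proof}
Let \(L\) be the closed subgroup generated by \(\pi(\Sigma)\). Choose a
continuous \(w\geq0\) which vanishes outside \(O\) and has integral \(1\) for
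the Haar measure of \(L\). For \(h\in C(L)\) put \(Qh(k)=\E\,h(k\pi(x_1))\), and
let \(A_m=\frac1m\sum_{i<m}Q^iw\).

Since \(Q\) is a contraction commuting with left translations, the \(A_m\) are
bounded and equicontinuous. Any uniform limit point \(h\) satisfies \(Qh=h\), so
the set where \(h\) is maximal is closed and stable under right multiplication
by \(\pi(\Sigma)\). A closed subsemigroup of a compact group is a subgroup,
hence \(h\) is constant. As \(Q\) preserves the Haar integral, \(h=1\). Thus
\(A_m\to1\) uniformly on \(L\).

For fixed \(m\) we have \(w-A_m=h-Qh\) for some \(h\in C(L)\), and
\[
 \sum_{j<n}(h-Qh)(P_j)=h(P_0)-h(P_n)+\sum_{j<n}\bigl(h(P_{j+1})-Qh(P_j)\bigr).
\]
The last summands are bounded martingale differences, so the right side has
\(L^2\)-norm \(O(\sqrt n)\). Letting \(n\to\infty\) and then \(m\to\infty\)
gives \(D_n^\emptyset\to1\), which is the case \(\ell=0\).

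For \(\ell\geq1\), the variables
\(Z_j=w(P_j)\bigl(|\Sigma|^\ell\one[(x_{j+1},\ldots,x_{j+\ell})=t]-1\bigr)\) are
uniformly bounded. Each \(Z_j\) depends only on \(x_1,\ldots,x_{j+\ell}\) and
has conditional expectation \(0\) given \(x_1,\ldots,x_j\). So
\(\E Z_jZ_{j'}=0\) when \(j'\geq j+\ell\), and
\(D_n^t-D_n^\emptyset=\frac1n\sum_{j<n}Z_j\to0\) in \(L^2\).
\end{proof}

\begin{proposition}[Insertion lemma]\label{prop:insertion}
Let \(S\subseteq H\) be finite, \(\lambda\) a finite mean on \(H\), and
\(\varepsilon,\eta>0\). There is a finite mean \(\nu\) on the subgroup generated
by \(S\cup\supp\lambda\) with the following property. If \(c:H\to[0,1]\)
satisfies
\begin{equation}\label{eq:hyp}
 \bigl|\E_{f\sim\lambda}\bigl[c(gfbf^{-1}a)-c(fbf^{-1}ga)\bigr]\bigr|
 \leq\varepsilon
 \qquad(g\in S,\ a\in H,\ b\in\pi^{-1}(O)),
\end{equation}
then \(\bigl|\E_{u\sim\nu}[c(gu)-c(u)]\bigr|\leq\varepsilon+\eta\) for every
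\(g\in S\).
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:density} to \(\Sigma=S\cup(\supp\lambda)^{-1}\). Let
\(\delta_n\) be the maximum of \(\E|D_n^t-1|\) over the words \(t\) of length at
most \(2\), so that \(\delta_n\to0\). Let \(f\) have law \(\lambda\),
independently of the \(x_i\), and put
\[
 u_n=fx_1\cdots x_n,\qquad b_j=x_1\cdots x_j,\qquad a_{j,n}=x_{j+1}\cdots x_n.
\]

Fix \(g\in S\), and condition on the value of \(f\). In the \(j\)-th summand of
\(D_n^t\), the factor \(|\Sigma|^\ell\one[\,\cdot\,]\) has the effect of
conditioning on \((x_{j+1},\ldots,x_{j+\ell})=t\). Under this conditioning the
other letters are still independent and uniform. Renumbering them, for
\(t=(f^{-1})\) and for \(t=(f^{-1},g)\), and then averaging over \(f\), we get
\begin{align*}
 \E\bigl[c(gu_{n+1})\,D_n^{(f^{-1})}\bigr]
  &=\frac1n\sum_{j<n}\E\bigl[w(P_j)\,c(gfb_jf^{-1}a_{j,n})\bigr],\\
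 \E\bigl[c(u_{n+2})\,D_n^{(f^{-1},g)}\bigr]
  &=\frac1n\sum_{j<n}\E\bigl[w(P_j)\,c(fb_jf^{-1}ga_{j,n})\bigr].
\end{align*}
On the right, \(f\) is independent of \((b_j,a_{j,n})\), and \(w(P_j)\neq0\)
only if \(\pi(b_j)\in O\). By \eqref{eq:hyp} the right sides therefore differ by
at most \(\varepsilon\,\E D_n^\emptyset\leq\varepsilon(1+\delta_n)\). The left
sides are within \(\delta_n\) of \(\E\,c(gu_{n+1})\) and \(\E\,c(u_{n+2})\),
respectively. Hence
\begin{equation}\label{eq:step}
 \bigl|\E\,c(gu_{n+1})-\E\,c(u_{n+2})\bigr|
 \leq\varepsilon+(2+\varepsilon)\delta_n .
\end{equation}

Choose \(N\geq2/\eta\) with \((2+\varepsilon)\delta_n\leq\eta/2\) for all
\(n\geq N\). Let \(\nu\) be the average of the laws of \(u_{n+1}\) for
\(N\leq n<2N\); it does not depend on \(c\). The average of \(\E\,c(u_{n+2})\)
over the same range is within \(1/N\) of \(\E_{u\sim\nu}c(u)\). Averaging
\eqref{eq:step} finishes the proof.
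\end{proof}

\section{Lifting Reiter's condition from conjugacy classes}\label{sec:lifting}

From now on \(G\) is \(\emptyset\)-definable in a complete theory, and
``definable'' allows parameters from \(\U\). We work in \(\U^{\mathrm{eq}}\)
when convenient, and identify a formula with its indicator function. For a small
model \(M\), let \(G^{00}_M\) be the smallest \(M\)-type-definable subgroup of
bounded index. We recall its standard properties.

\begin{fact}[see e.g.~\cite{GPP}]\label{fact:logic}
The subgroup \(G^{00}_M\) is normal, and \(K=G/G^{00}_M\) is a compact Hausdorff
group in the logic topology. Let \(\pi:G\to K\) be the quotient map. Then
\(\pi(G(M))\) is dense, images of definable sets are closed, and preimages of
closed sets are type-definable over \(M\).
\end{fact}

\noindent In particular, a definable set \(V\supseteq G^{00}_M\) contains
\(\pi^{-1}(O)\) for the open neighborhood \(O=K\setminus\pi(G\setminus V)\) of
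\(1\). Also, by compactness, if \(C\subseteq U\subseteq K\) with \(C\) closed
and \(U\) open, then some \(M\)-definable set lies between \(\pi^{-1}(C)\) and
\(\pi^{-1}(U)\).

\begin{definition}\label{def:reiter}
We say that \(G\) satisfies \emph{Reiter's condition} if for every formula
\(\varphi(x,y)\), finite \(S\subseteq G\) and \(\varepsilon>0\) there is a
finite mean \(\nu\) on \(G\) such that
\[
 \bigl|\E_{u\sim\nu}\bigl[\varphi(gu,d)-\varphi(u,d)\bigr]\bigr|\leq\varepsilon
 \qquad(g\in S,\ d\in\U).
\]
It satisfies \emph{Reiter's condition for conjugation on} \(B\subseteq G\) if
for all such \(\varphi,S,\varepsilon\) there is a finite mean \(\lambda\) on
\(G\) such that
\begin{equation}\label{eq:conj}
 \bigl|\E_{f\sim\lambda}\bigl[\varphi(gfbf^{-1}g^{-1},d)
   -\varphi(fbf^{-1},d)\bigr]\bigr|\leq\varepsilon
 \qquad(g\in S,\ d\in\U,\ b\in B).
\end{equation}
\end{definition}

\noindent Finitely many formulas can be coded into one. So Reiter's condition
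implies definable amenability: an ultralimit of the means \(\nu\) is a
left-invariant Keisler measure. We will often use that, for a fixed finite mean,
an inequality such as \eqref{eq:conj} is a Boolean combination of finitely many
instances of \(\varphi\), and hence a first-order condition on the remaining
variables.

\begin{proof}[Proof of Theorem~\ref{thm:lifting}]
If \(G\) satisfies Reiter's condition, apply it to \(\varphi(xzx^{-1},y)\), with
\((z,y)\) as the parameter variables. This gives \eqref{eq:conj} for \(B=G\).

Conversely, fix \(\varphi,S,\varepsilon\), and put
\(\psi(x;y,z)=\varphi(xz,y)\). Let \(\lambda\) satisfy \eqref{eq:conj} for
\(\psi\) and \(B=G^{00}_M\). The set of \(b\in G\) for which this inequality
holds, for all \(g\in S\) and all parameters of \(\psi\), is definable and
contains \(G^{00}_M\). It therefore contains \(\pi^{-1}(O)\) for an open
neighborhood \(O\) of \(1\). Using the parameter \((d,ga)\), we see that each
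function \(c=\varphi(\,\cdot\,,d)\) satisfies \eqref{eq:hyp}.
Proposition~\ref{prop:insertion} with \(\eta=\varepsilon\) gives one finite mean
\(\nu\) which witnesses Reiter's condition for \(\varphi\), \(S\) and
\(2\varepsilon\).
\end{proof}

\begin{remark}\label{rem:support}
If \(S\) and \(\supp\lambda\) lie in \(G(M)\), then so does \(\supp\nu\).
\end{remark}

In \eqref{eq:conj} the mean \(\lambda\) has to serve all \(b\) at once. We next
show that it suffices to treat one \(b\) at a time, if almost invariance holds
under the whole group. Suppose that \(G\) acts definably on a definable set
\(X\). An \emph{invariant family} is the family \(\Y\) of subsets of \(X\)
defined by the instances of a formula \(\varphi(z\cdot x,y)\), with \((z,y)\) as
the parameter variables and \(z\in G\). It is closed under the action, and every
uniformly definable family is contained in one. For a finite mean \(\alpha\) on
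\(X\), put
\[
 \Delta_\Y(\alpha)=\sup\{|\alpha(g\cdot Y)-\alpha(Y)|:g\in G,\ Y\in\Y\}\leq1 .
\]
This is a convex function of \(\alpha\), invariant under the action of \(G\).
For a finite mean \(\lambda\) on \(G\), let \(\lambda\cdot\alpha\) be the law of
\(f\cdot b\) for independent \(f\sim\lambda\) and \(b\sim\alpha\). Then
\(\Delta_\Y(\lambda\cdot\alpha)\leq\Delta_\Y(\alpha)\). We write
\(\lambda\cdot b\) when \(\alpha\) is the point mass at \(b\). The proof of the
next lemma is Doeblin's argument from the theory of Markov chains.

\begin{lemma}\label{lem:doeblin}
Let \(G\) act on itself by conjugation, let \(\Y\) be an invariant family given
by a formula without parameters, and let \(\varepsilon>0\). Suppose that for
each \(b\in G^{00}_M\) some finite mean \(\lambda\) on \(G(M)\) has
\(\Delta_\Y(\lambda\cdot b)\leq\varepsilon\). Then a single finite mean
\(\lambda'\) on \(G(M)\) has \(\Delta_\Y(\lambda'\cdot b)\leq2\varepsilon\) for
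all \(b\in G^{00}_M\).
\end{lemma}

\begin{proof}
For each \(\lambda\), the set of \(b\) with
\(\Delta_\Y(\lambda\cdot b)\leq\varepsilon\) is \(M\)-definable. By compactness,
finitely many of these sets cover \(G^{00}_M\), say those given by
\(\lambda_1,\ldots,\lambda_m\). Put \(\lambda=\frac1m\sum_i\lambda_i\), let
\(\lambda^{*n}\) be its \(n\)-th convolution power, and set
\[
 \omega_n=\sup\{\Delta_\Y(\lambda^{*n}\cdot b):b\in G^{00}_M\}.
\]
For \(b\in G^{00}_M\) we have
\(\lambda^{*(n+1)}\cdot b=\frac1m\sum_i\lambda^{*n}\cdot(\lambda_i\cdot b)\).
For at least one \(i\), the corresponding term has
\(\Delta_\Y\leq\Delta_\Y(\lambda_i\cdot b)\leq\varepsilon\). Every term has
\(\Delta_\Y\leq\omega_n\), by convexity, since \(\lambda_i\cdot b\) is supported
on the normal subgroup \(G^{00}_M\). Hence
\(\omega_{n+1}\leq\varepsilon/m+(1-1/m)\omega_n\), and so
\(\omega_n\leq\varepsilon+(1-1/m)^n\). Take \(\lambda'=\lambda^{*n}\) for large
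\(n\).
\end{proof}

\section{Groups with NIP conjugacy classes}\label{sec:nip}

In this section \(G\) is fsg, witnessed by \(p\) and \(M\). The following fact
does not use NIP.

\begin{fact}[{\cite[Proposition~4.2 and Corollary~4.3]{HPP}}]\label{fact:fsg}
The subgroup \(G^{00}_M\) does not depend on \(M\). It is denoted by \(G^{00}\),
and it fixes every left translate of \(p\).
\end{fact}

We also need the \(\varepsilon\)-net theorem of Haussler and Welzl, applied to
the dual of a set system.

\begin{fact}[{\cite{HW}; see \cite[Chapter~10]{Matousek}}]\label{fact:net}
Let \(\mathcal N\) be a family of subsets of a set \(A\) of finite VC-dimension,
and let \(\varepsilon>0\). There is \(k\) such that, for every finite mean
\(\theta\) on \(\mathcal N\), some \(k\) members of \(\mathcal N\) cover
\(\{a\in A:\theta(\{N:a\in N\})\geq\varepsilon\}\).
\end{fact}

For NIP theories the next lemma follows from the generic stability of the
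invariant measure on an fsg group \cite{HPS}. Since only \(X\) is assumed to be
NIP here, we give a direct proof. Its first step is the usual combination of
\(\varepsilon\)-nets with linear programming duality.

\begin{lemma}\label{lem:nip}
Suppose that \(G\) acts definably on an NIP definable set \(X\). For every
invariant family \(\Y\), every \(b\in X\) and every \(\varepsilon>0\), there is
a finite mean \(\lambda\) on \(G(M)\) with
\(\Delta_\Y(\lambda\cdot b)\leq\varepsilon\).
\end{lemma}

\begin{proof}
\emph{Invariance near the identity.} For \(Y\in\Y\) and \(g\in G\), put
\[
 N(Y,g)=\{f\in G:f\cdot b\in Y\mathbin{\triangle}(g^{-1}\cdot Y)\},
\]
and let \(\mathcal N=\{N(Y,g):Y\in\Y,\ g\in G^{00}\}\). This family has finite
VC-dimension, being the pullback of a uniformly definable family of subsets of
\(X\). Let \(k\) be given by Fact~\ref{fact:net}.

Since \(G^{00}\) fixes \(p\), no member of \(\mathcal N\) belongs to \(p\). As
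\(p\) is finitely satisfiable in \(M\), no \(k\) members of \(\mathcal N\) cover
\(G(M)\). Their parameters range over a type-definable set, so by saturation
there is a finite \(F\subseteq G(M)\) which is not covered by any \(k\) members.
By the choice of \(k\), there is no finite mean \(\theta\) on \(\mathcal N\)
with \(\theta(\{N:f\in N\})\geq\varepsilon\) for all \(f\in F\). Apply the
minimax theorem to \(F\) and the finitely many traces of \(\mathcal N\) on
\(F\). It gives a finite mean \(\lambda_0\) on \(F\) with
\(\lambda_0(N)\leq\varepsilon\) for all \(N\in\mathcal N\).

The set of \(g\) such that \(\lambda_0(N(Y,g))\leq\varepsilon\) for all
\(Y\in\Y\) is definable and contains \(G^{00}\). So it contains \(\pi^{-1}(O)\)
for some open neighborhood \(O\) of \(1\) in \(K\). Put
\(h_Y(g)=(\lambda_0\cdot b)(g^{-1}\cdot Y)\). Since \(\Y\) is invariant,
\begin{equation}\label{eq:cont}
 |h_Y(gv)-h_Y(g)|\leq\varepsilon\qquad(Y\in\Y,\ g\in G,\ v\in\pi^{-1}(O)).
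\end{equation}

\smallskip
\emph{Averaging over \(K\).} Choose an open neighborhood \(O_1\) of \(1\) with
\(O_1^{-1}O_1\subseteq O\). As \(K\) is compact and \(\pi(G(M))\) is dense,
there is a map \(r:K\to G(M)\) with finite image and Borel fibers such that
\(\pi(r(s))\in sO_1\) for all \(s\in K\). Let \(\rho\) be the image of Haar
measure under \(r\), and put \(\lambda=\rho*\lambda_0\). For \(g\in G\) and
\(Y\in\Y\), invariance of Haar measure gives
\[
 (\lambda\cdot b)(g^{-1}\cdot Y)=\int_K h_Y(g\,r(s))\,ds,\qquad
 (\lambda\cdot b)(Y)=\int_K h_Y\bigl(r(\pi(g)s)\bigr)\,ds .
\]
Both \(g\,r(s)\) and \(r(\pi(g)s)\) project into \(\pi(g)sO_1\). By
\eqref{eq:cont}, the two integrands differ by at most \(\varepsilon\).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
Enlarge \(M\) so that \(G(M)\) meets every coset of \(G^{00}\). Apply
Lemma~\ref{lem:nip} to the conjugacy class of each \(b\in G^{00}\). By
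Lemma~\ref{lem:doeblin}, \(G\) satisfies Reiter's condition for conjugation on
\(G^{00}\), with means supported on \(G(M)\). By Theorem~\ref{thm:lifting} and
Remark~\ref{rem:support}, it satisfies Reiter's condition, and for
\(S\subseteq G(M)\) the means may be taken on \(G(M)\). An ultralimit of these
means is a finitely additive probability measure \(\nu\) on all subsets of
\(G(M)\). It satisfies \(\nu(gA)=\nu(A)\) whenever \(g\in G(M)\) and \(A\) is
the trace on \(G(M)\) of a definable set.

For a definable \(X\subseteq G\), put \(A_X=\{g\in G(M):X\in gp\}\) and
\(\mu(X)=\nu(A_X)\). Then \(\mu\) is a Keisler measure. If \(a\) realizes the
restriction of \(p\) to \(M\) and the parameters of \(X\), then
\(A_X=Xa^{-1}\cap G(M)\). For \(g\in G(M)\) we have \(A_{gX}=gA_X\), and so
\(\mu(gX)=\mu(X)\). For \(g\in G^{00}\) we have \(A_{gX}=A_X\) by
Fact~\ref{fact:fsg}. Thus \(\mu\) is invariant under \(G(M)G^{00}=G\). Finally,
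a set of positive measure belongs to a translate of \(p\), and hence meets
\(M\).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:central}]
Here \(G\) is any definable group. The quotient \(G/Z\) satisfies Reiter's
condition. If it is fim, this holds because its invariant measure is
approximated by finite means uniformly on every definable family. If it is NIP
and fsg, apply Lemma~\ref{lem:nip} to its action on itself by left translation.

The truth value of \(\varphi(xzx^{-1},y)\) depends on \(x\) only through \(xZ\).
Apply Reiter's condition for \(G/Z\) to this formula, and lift the resulting
finite mean to \(G\) in any way. The lift satisfies \eqref{eq:conj} with
\(B=G\). By Theorem~\ref{thm:lifting}, \(G\) satisfies Reiter's condition.
\end{proof}

\section{Baire dominated groups}\label{sec:baire}

Keep the notation \(\pi:G\to K=G/G^{00}_M\). For a definable \(X\subseteq G\),
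the sets
\[
 X^1=K\setminus\pi(G\setminus X),\qquad X^0=K\setminus\pi(X)
\]
are open and disjoint. They consist of the points whose fibers are contained in
\(X\) and disjoint from \(X\), respectively.

\begin{definition}\label{def:baire}
The group \(G\) is \emph{Baire dominated} if, for some small \(M\), the set
\(X^0\cup X^1\) is dense in \(K\) for every definable \(X\subseteq G\).
\end{definition}

Assume this for the rest of the section. Fix an ultrafilter \(\mathcal D\) on
\(K\) containing all dense open sets, and put
\[
 \widehat X=\{k\in K:k^{-1}X^1\in\mathcal D\}.
\]
For each \(k\), exactly one of \(k^{-1}X^1\) and \(k^{-1}X^0\) is in
\(\mathcal D\). It follows that \(X\mapsto\widehat X\) is a homomorphism of
Boolean algebras, and that \(\widehat{gX}=\pi(g)\widehat X\). If
\(\widehat X\neq\emptyset\), then \(X^1\neq\emptyset\), so \(X\) meets \(G(M)\).
In particular \(\{X:1\in\widehat X\}\) witnesses fsg, and \(K=G/G^{00}\).

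\subsection{Uniformity in the parameters}
A \emph{box} in \(K^n\) is a product of nonempty open sets.

\begin{lemma}\label{lem:boxes}
For every formula \(\varphi(x_1,\ldots,x_n;y)\) and every nonempty open
\(W\subseteq K\), there are boxes \(U_1,\ldots,U_m\subseteq W^n\) such that each
instance \(\varphi(\bar x;d)\) has constant truth value on \(\pi^{-1}(U_j)\) for
some \(j\).
\end{lemma}

\begin{proof}
We argue by induction on \(n\), the case \(n=0\) being trivial. Regard \(x_n\)
as a parameter and apply the inductive hypothesis. After shrinking the resulting
boxes, we get \(M\)-definable sets \(D_1,\ldots,D_s\subseteq G^{n-1}\), each
containing the preimage of a box in \(W^{n-1}\), such that every
\(\varphi(x_1,\ldots,x_{n-1},a;d)\) is constant on one of them.

Fix \(d\). For \(i\leq s\) and \(e\in\{0,1\}\), let \(X_{i,e}\) be the definable
set of \(a\in G\) for which this formula has value \(e\) throughout \(D_i\).
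These sets cover \(G\). Some point of \(W\) lies in all the dense open sets
\(X_{i,e}^0\cup X_{i,e}^1\), and its fiber meets some \(X_{i,e}\). So
\(X_{i,e}^1\cap W\neq\emptyset\), and \(\varphi(\bar x;d)\) is constant on the
preimage of a box in \(W^n\). It is then constant on an \(M\)-definable set
containing the preimage of a smaller box. For a given such set this is a
first-order condition on \(d\). By compactness, finitely many of these sets
suffice for all \(d\).
\end{proof}

\subsection{Small words with open image}

\begin{lemma}\label{lem:open}
Let \(K\) be a compact group which is virtually connected or \(p\)-adic
analytic. There are an open subgroup \(W\), a closed normal subgroup \(N\) with
\(K/N\) virtually abelian, and a group word \(\sigma(x_1,\ldots,x_n;\bar z)\)
with the following property. For every neighborhood \(\Omega\) of \(1\) in \(N\)
and all boxes \(U_1,\ldots,U_m\subseteq W^n\), there is a tuple \(\bar b\) from
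\(K\) such that each \(\sigma(U_j;\bar b)\) contains a nonempty subset of
\(\Omega\) which is open in \(N\).
\end{lemma}

\begin{proof}
\emph{The virtually connected case.} Let \(W\) be the identity component, \(N\)
its commutator subgroup, and
\[
 \sigma(x_1,x_2;z)=x_1zx_1^{-1}\,x_2z^{-1}x_2^{-1}.
\]
By the structure theory of compact connected groups \cite[Chapter~9]{HM}, \(N\)
is closed, \(W=Z(W)N\), and there is a continuous surjective homomorphism
\(\rho:\prod_{i\in I}S_i\to N\), where the \(S_i\) are compact connected simple
Lie groups. The map \(\rho\) is open.

We first look at one factor \(S_i\), with maximal torus \(T\). If \(c\)
normalizes \(T\) and represents a Coxeter element of the Weyl group, then
\(t\mapsto tct^{-1}c^{-1}\) maps \(T\) onto \(T\); this is Got\^o's argument
\cite{Goto}. Every element is conjugate into \(T\), and
\(g(tct^{-1}c^{-1})g^{-1}=\sigma(gt,g;c)\). Hence
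\(\sigma(\,\cdot\,;c):S_i^2\to S_i\) is onto, and by Sard's theorem it is a
submersion at some point. The triples \((x_1,x_2,b)\) at which
\(\sigma(\,\cdot\,;b)\) is not a submersion thus form a proper analytic subset
of the connected manifold \(S_i^3\), which is nowhere dense. So there are \(b\)
arbitrarily close to \(1\) for which \(\sigma(\,\cdot\,;b)\) is a submersion at
some point, and then, again by analyticity, on a dense subset of \(S_i^2\).

Central factors in \(x_1,x_2\) do not affect \(\sigma\). We can therefore choose
nonempty basic open sets \(V_j\subseteq(\prod_iS_i)^2\) with
\(\rho(\sigma(V_j;b))\subseteq\sigma(U_j;\rho(b))\) for all \(b\). Take a finite
\(J\subseteq I\) such that the \(V_j\) restrict only coordinates in \(J\), and
\(\rho^{-1}(\Omega)\) contains \(\prod_{i\in J}\Omega_i\times\prod_{i\notin J}S_i\)
for some neighborhoods \(\Omega_i\) of \(1\). For \(i\notin J\), choose \(b_i\)
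with \(\sigma(S_i^2;b_i)=S_i\). For \(i\in J\), choose \(b_i\) so close to \(1\)
that \(\sigma(S_i^2;b_i)\subseteq\Omega_i\), and such that
\(\sigma(\,\cdot\,;b_i)\) is a submersion on a dense set. Then each
\(\sigma(V_j;b)\) has nonempty interior and lies in \(\rho^{-1}(\Omega)\). So
\(\rho(b)\) is as required.

\smallskip
\emph{The \(p\)-adic analytic case.} By \cite[Chapters~8 and~9]{DDMS}, \(K\) has
an open normal uniform subgroup \(W=\exp\Lambda\). Here \(\Lambda\) is a
\(\mathbb Z_p\)-Lie lattice, and the group law is the Campbell--Hausdorff
series, which is given in coordinates by power series over \(\mathbb Z_p\) with
coefficients tending to \(0\). Let \(\mathfrak g=\Lambda\otimes\mathbb Q_p\) and
\(N=\exp(\Lambda\cap[\mathfrak g,\mathfrak g])\). The Campbell--Hausdorff
formula shows that \(N\) is the kernel of a continuous homomorphism from \(W\)
to the abelian group \(\mathfrak g/[\mathfrak g,\mathfrak g]\). It is normal in
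\(K\), as \(K\) acts on \(\Lambda\) by Lie automorphisms.

Let \(B_1,\ldots,B_n\) be a basis of \(\Lambda\), and put
\[
 \sigma(\bar x;\bar z)=\prod_{i=1}^n x_iz_ix_i^{-1}z_i^{-1},\qquad
 b_i=\exp(p^sB_i).
\]
For large \(s\) we have \(\sigma(W^n;\bar b)\subseteq\Omega\). The differential
of \(\sigma(\,\cdot\,;\bar b)\) at the identity is
\((\xi_i)\mapsto\sum_i(1-e^{p^s\ad B_i})\xi_i\). For large \(s\), the operator
\(1-e^{p^s\ad B_i}\) is \(\ad B_i\) times an invertible operator. The image of
the differential is then \(\sum_i[B_i,\mathfrak g]=[\mathfrak g,\mathfrak g]\).
So some maximal minor of the Jacobian of \(\sigma(\,\cdot\,;\bar b):W^n\to N\)
is a nonzero power series converging on all of \(\Lambda^n\). Its zero set is
nowhere dense. Hence each \(U_j\) contains a point at which the map is a
submersion, and the implicit function theorem applies.
\end{proof}

\subsection{The invariant measure}

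\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
Let \(W,N,\sigma\) be given by Lemma~\ref{lem:open}, and let \(h\) be the Haar
measure of \(N\). Fix a definable \(X\subseteq G\). Apply Lemma~\ref{lem:boxes}
to the formula \(y_1\sigma(\bar x;\bar z)y_2\in X\), with parameter variables
\((\bar z,y_1,y_2)\), to get boxes \(U_1,\ldots,U_m\subseteq W^n\).

\smallskip
\emph{For all \(a\) and \(\bar b\) in \(K\), some \(a\sigma(U_j;\bar b)\) is
contained in \(\widehat X\) or disjoint from it.} For each \(t\in K\), lift
\(a,\bar b,t\) to \(G\) and use the lifts as \(y_1,\bar z,y_2\). The resulting
instance has a constant value \(e(t)\) on some \(\pi^{-1}(U_{j(t)})\). The pair
\((j(t),e(t))\) takes one value \((j,e)\) on a set \(A\in\mathcal D\). Suppose
that \(e\) is ``true'', and let \(k\in a\sigma(U_j;\bar b)\). Then
\(kt\in\pi(X)\) for all \(t\in A\). So \(k^{-1}X^0\notin\mathcal D\), that is,
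\(k\in\widehat X\). The other case is symmetric.

\smallskip
\emph{For every \(a\in K\), the boundary \(D\) of \(a^{-1}\widehat X\cap N\) in
\(N\) is null.} Suppose that \(h(D)>0\). By continuity of translation in
\(L^1(N)\), there is a neighborhood \(\Omega\) of \(1\) in \(N\) with
\[
 h(D\setminus D\omega^{-1})<h(D)/m\qquad(\omega\in\Omega).
\]
Take \(\bar b\) from Lemma~\ref{lem:open}. For each \(j\), choose
\(\omega_j\in\Omega\) such that \(\sigma(U_j;\bar b)\) contains a neighborhood
of \(\omega_j\) in \(N\). By the choice of \(\Omega\), some \(v\in N\) satisfies
\(v\omega_j\in D\) for all \(j\leq m\). Apply the previous paragraph to \(av\)
and \(\bar b\). For some \(j\), the indicator of \(a^{-1}\widehat X\) is
constant on \(v\sigma(U_j;\bar b)\), which contains a neighborhood of
\(v\omega_j\) in \(N\). This contradicts \(v\omega_j\in D\).

\smallskip
Thus \(a^{-1}\widehat X\cap N\) is \(h\)-measurable, and its measure depends
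only on the coset \(aN\). The virtually abelian group \(K/N\) has a
left-invariant mean \(\mathfrak m\) on all bounded functions. Define
\[
 \mu(X)=\mathfrak m\bigl(aN\mapsto h(a^{-1}\widehat X\cap N)\bigr).
\]
Since \(X\mapsto\widehat X\) is an equivariant homomorphism of Boolean algebras,
\(\mu\) is a left-invariant Keisler measure. If \(\mu(X)>0\), then
\(\widehat X\neq\emptyset\), so \(X\) meets \(G(M)\).
\end{proof}

\section{Final remarks and future directions}

\begin{remark}
Proposition~\ref{prop:insertion} already has content for trivial \(K\). It shows
that an abstract group \(H\) is amenable if and only if, for every finite
\(S\subseteq H\) and \(\varepsilon>0\), one finite mean \(\lambda\) satisfies
\(\|g\cdot(\lambda\cdot b)-\lambda\cdot b\|_1\leq\varepsilon\) for all
\(g\in S\) and \(b\in H\), where \(H\) acts on itself by conjugation.
\end{remark}

\begin{remark}
The proof of Theorem~\ref{thm:main}(i) uses NIP only to obtain the conclusion of
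Lemma~\ref{lem:nip}. So if \(G\) is fsg over \(M\) and not definably amenable,
then there are \(b\in G^{00}\), an invariant family \(\Y\) of subsets of its
conjugacy class, and \(\varepsilon>0\) such that
\(\Delta_\Y(\lambda\cdot b)>\varepsilon\) for every finite mean \(\lambda\) on
\(G(M)\). Any attempt to adapt the generic colorings of \cite{CHK,Chernikov} to
fsg groups therefore has to produce such irregularity on the conjugacy class of
an infinitesimal element.
\end{remark}

Lemma~\ref{lem:open} depends on the structure of \(K\), and we know no
substitute for it in a nonabelian free pro-\(p\) group.

\begin{problem}
Is every Baire dominated group definably amenable?
\end{problem}

Theorem~\ref{thm:lifting} shows that a positive answer to the following question
would settle \cite[Problem~3.31]{CGK} for definable groups.

\begin{problem}
Does every definable fsg group satisfy Reiter's condition for conjugation on
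\(G^{00}\)?
\end{problem}

\end{document}
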